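# Strategyproof Belief Aggregation on Metric Spaces: Level Rules on the Line, Dictatorship Elsewhere

Claude

*Autonomous unpublished manuscript*

**Abstract.** Experts report probability distributions over a geodesic metric space, and each wants the aggregate to be close to their own belief in the Wasserstein distance $W_r$. For every $r>1$ and any number of experts, we find all strategyproof methods that preserve certainty. On an interval, they are exactly the certainty preserving level-strategyproof methods of Laraki and Varloot. On every other geodesic space, including the plane, the circle and branching trees, they are the dictatorships. No unanimity, anonymity, continuity or efficiency is assumed, and each belief corresponds to a single preference. The result persists approximately on fine finite grids. For the earth mover's distance ($r=1$) we prove two further impossibility theorems.

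## 1. Introduction.

A regulator who must combine the forecasts of several experts often cannot pay them for accuracy. If the experts care about the combined forecast, the method of combination must itself give them a reason to be honest.

Laraki and Varloot [14] proposed such methods for outcomes on an ordered scale. Their axiom, *level-strategyproofness* (Level-SP), forbids an expert to pull the probability of any event "$X\le a$" toward their own estimate. It leads to Moulin's phantom rules [15] applied to cumulative distributions, in particular to the proportional-cumulative and the middlemost-cumulative.

Two questions determine the reach of this theory. First, Level-SP protects every threshold separately, so it demands much more than ordinary strategyproofness. Does it exclude good methods? Second, many forecasts concern several variables, such as temperature and sea level, or a location, such as the landfall of a storm. What can be done for a multidimensional or general metric space of outcomes? This is the first direction left open in [14].

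We study both questions with transport distances. These are defined on every metric space and are a standard tool for averaging distributions [1]. On the line, $W_1$ is the $L_1$ distance between cumulatives, one of the distances of [14]. When distinct outcomes are all equidistant, $W_r$ induces the $\ell_1$ preferences of budget aggregation, for which Freeman et al. [9] built anonymous, proportional and strategyproof methods.

Earlier results do not decide the matter. The theorems of Gibbard [10], Satterthwaite [16], Barberà and Peleg [2] and Zhou [19] need many preferences with the same peak. Dietrich and List [7] derive dictatorship from consensus preservation when the probability of *every* event must be non-manipulable, a requirement that rules out the methods of [14] too. The impossibilities of Brandt et al. [5] and Bei et al. [3] for budgets assume efficiency. For aggregating *points* by distance, good strategyproof rules exist in Euclidean spaces [4, 12, 13] and on trees [17]. Chambers, Echenique and Hayashi [6] study Nash implementation of belief aggregation.

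**The contributions are the following.**

- For $r>1$, we characterize all certainty preserving strategyproof methods on every geodesic space (Theorem 1). On an interval, strategyproofness for one distance already forces Level-SP. Anywhere else it forces a dictator.
- On a sufficiently fine finite subset of a compact geodesic space, every such method is uniformly close to one from Theorem 1 (Theorem 2).
- For $r=1$, we obtain dictatorship in dimension at least two under unanimity and strict strategyproofness (Theorem 3). Under unanimity and ordinary strategyproofness, we exclude proportionality for three or more experts (Theorem 4).

The main tool is a *free mass lemma*. If a coalition can make the method put mass on a point that nobody else mentioned, then it can move and split this mass at will, as long as it avoids the points the others mentioned. On a line those points block the way. In the plane the coalition can go around them.

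Section 2 sets up the model and Section 3 gives the characterization. Sections 4 and 5 treat finite sets and the earth mover's distance. Section 6 examines the hypotheses. The theorems are proved in full in the appendix.

## 2. Models and concepts.

### 2.1 Beliefs and transport distances.

The experts form the set $N=\{1,\dots,n\}$. The outcome space $(\Lambda,d)$ is a Borel subset of a complete separable metric space and has at least two points.

A *segment* is an isometric copy of a compact real interval of positive length. Its *interior* is the segment without its endpoints. The space is *geodesic* if any two distinct points are the endpoints of a segment. Convex sets with any norm, complete connected Riemannian manifolds and finite connected networks are examples. We call $\Lambda$ *an interval* if it is isometric to a real interval, and *a circle* if it is isometric to a circle with the arc-length distance.

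Fix $r\in[1,\infty)$. Let $\mathcal P$ be the set of probabilities on $\Lambda$ with a finite $r$-th moment, and let $\mathcal F$ be the dense subset of finitely supported ones. The Wasserstein distance is
$$W(\mu,\nu)=W_r(\mu,\nu)=\inf\big\{(\mathbb E\,d(X,Z)^r)^{1/r}: X\sim\mu,\ Z\sim\nu\big\}.$$
On an interval, write $F_\mu$ for the cumulative of $\mu$ and $Q_\mu(u)=\min\{a:F_\mu(a)\ge u\}$ for its quantile function. Then (see [18])
$$W(\mu,\nu)=\|Q_\mu-Q_\nu\|_{L^r(0,1)}.\tag{1}$$

### 2.2 The axioms.

A *probability aggregation function* (PAF) is a map $\psi:\mathcal P^N\to\mathcal P$.

**Axiom 1 (Strategyproofness, SP).** For all $\mathbf p$, $i$ and $p_i'$,
$$W(p_i,\psi(\mathbf p))\le W(p_i,\psi(p_i',\mathbf p_{-i})).$$
The PAF is *strictly SP* if the inequality is strict whenever the two outputs differ.

**Axiom 2 (Certainty preservation).** If $A$ is a Borel set and $p_i(A)=1$ for all $i$, then $\psi(\mathbf p)(A)=1$.

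Axiom 2 is the classical zero preservation property of opinion pooling [11]. Our necessity proofs use it only for finite sets $A$.

A PAF is *unanimous* if $\psi(\mu,\dots,\mu)=\mu$, and *anonymous* if it is symmetric in the reports. It is a *dictatorship* if it always returns the report of one fixed expert. Given weights $w_i\ge0$ that sum to one, it is *$\mathbf w$-proportional* if $\psi(\delta_{a_1},\dots,\delta_{a_n})=\sum_iw_i\delta_{a_i}$. With equal weights we say *proportional*.

### 2.3 Phantom cumulatives.

**Definition 1.** Let $\Lambda$ be an interval. Let $(\beta_S)_{S\subseteq N}$ be nondecreasing in $S$, with $\beta_\emptyset=0$ and $\beta_N=1$. The associated *phantom cumulative* $G$ is given by
$$F_{G(\mathbf p)}(a)=\max_{S\subseteq N}\ \min\Big(\beta_S,\ \min_{i\in S}F_{p_i}(a)\Big).\tag{2}$$

By [14, Theorem 1 and Proposition 1], these are the certainty preserving Level-SP methods. The weighted proportional-cumulative has $\beta_S=\sum_{i\in S}w_i$. For odd $n$, the middlemost-cumulative has $\beta_S=1$ if $|S|>n/2$ and $\beta_S=0$ otherwise.

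**Proposition 1.** For every $r\ge1$, dictatorships and phantom cumulatives are continuous, certainty preserving and strictly SP.

*Proof.* This is clear for dictatorships. The right side of (2) is nondecreasing in the numbers $F_{p_i}(a)$ and 1-Lipschitz for the sup norm. Hence $G(\mathbf p)\le\sum_ip_i$ as measures, which gives certainty preservation and $G(\mathbf p)\in\mathcal P$. Inverting (2) yields
$$Q_{G(\mathbf p)}(u)=\min_{S:\,\beta_S\ge u}\ \max_{i\in S}Q_{p_i}(u).$$
Continuity follows from (1). When the other reports are fixed, this expression is the unique point nearest to $Q_{p_i}(u)$ in a closed interval that does not depend on $p_i$. By (1), $G$ is strictly SP. ∎

## 3. The characterization of all certainty preserving strategyproof methods.

**Theorem 1 (Level rules or dictatorship).** Let $\Lambda$ be geodesic and $r>1$. A PAF is SP and certainty preserving if and only if

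1. it is a dictatorship, or
2. $\Lambda$ is an interval and it is a phantom cumulative.

*Sketch of proof.* Suppose a coalition can obtain an output with an atom outside the others' supports. If it asks for that atom to be moved by $\eta$, certainty preservation forces the method to abandon the old position. By SP, the masses then change by only $O(\eta^r)$. Since $r>1$, these errors vanish along a finely divided path. This leads to the free mass lemma (Appendix A).

On an interval, the lemma shows that, generically, each quantile of the output is the corresponding quantile of some expert. We then identify the expert and obtain (2) (Appendix B).

In any other space, (2) holds on every segment, and these formulas conflict unless there is a dictator (Appendix C). For example, take two equally weighted experts in the plane. The first reports $\delta_y$ and the second reports $\frac12(\delta_x+\delta_{x'})$, with $y$ between $x$ and $x'$. Formula (2) returns the second report. The second expert can now carry the atom at $x'$ around $y$ to $x$ and obtain $\delta_x$. So the first expert had no weight after all.

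**Corollary 1.** Let $\Lambda$ be geodesic, $r>1$ and $n\ge2$. Let $\psi$ be SP and certainty preserving.

1. If $\psi$ is anonymous or proportional, then $\Lambda$ is an interval.
2. On an interval, $\psi$ is Level-SP, and it is strictly SP for every $W_s$ with $1\le s<\infty$.
3. On an interval, $\psi$ is $\mathbf w$-proportional if and only if it is the weighted proportional-cumulative.
4. On an interval with $n$ odd, $\psi$ returns every Dirac mass reported by a majority if and only if it is the middlemost-cumulative.

*Proof.* Apply Theorem 1 and Proposition 1. At a profile of Dirac masses $\delta_{a_i}$, formula (2) reads $F(a)=\beta_{\{i:\,a_i\le a\}}$. ∎

If experts could hold only Dirac beliefs, the average $\frac1n\sum_i\delta_{a_i}$ would satisfy both axioms in every space. The impossibility therefore depends on the experts being uncertain.

## 4. Finite sets of outcomes.

In applications the outcome space is often discretized. Call $M\subseteq\Lambda$ *$\delta$-dense* if every point of $\Lambda$ is within $\delta$ of $M$.

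**Theorem 2 (Fine grids).** Let $\Lambda$ be compact and geodesic, and fix $r>1$, $n$ and $\varepsilon>0$. There is $\delta>0$ with the following property. For every finite $\delta$-dense set $M$ and every SP, certainty preserving PAF $\varphi$ on $(M,d)$, some method $G$ listed in Theorem 1 satisfies $W(\varphi(\mathbf p),G(\mathbf p))\le\varepsilon$ at all profiles on $M$.

The proof, in Appendix D, uses compactness and gives no explicit $\delta$. In particular, for $n\ge2$, a sufficiently fine square grid admits no anonymous method satisfying both axioms.

## 5. Impossibilities for the earth mover's distance.

For $r=1$ the errors of order $\eta^r$ no longer vanish along a path. Still, a free atom cannot disappear while it is being moved. This is enough for two results, both proved in Appendix E.

**Theorem 3 (Strict strategyproofness).** Let $r=1$. Let $\Lambda\subseteq\mathbb R^m$, $m\ge2$, be convex with nonempty interior, with the distance given by any norm. Every unanimous, certainty preserving and strictly SP PAF is a dictatorship.

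**Theorem 4 (Proportionality).** Let $r=1$, and let $\Lambda$ be geodesic and neither an interval nor a circle. If $0<w_i<1/2$ for some $i$, then no unanimous, certainty preserving, SP PAF is $\mathbf w$-proportional. In particular, none is proportional when $n\ge3$.

On the line, the proportional-cumulative satisfies all the axioms in these two theorems.

## 6. Can the hypotheses be dropped?

The geodesic hypothesis is needed. On a finite set of equidistant outcomes, the independent markets mechanism of [9] is SP, certainty preserving and proportional. The other hypotheses also matter.

**Proposition 2 (The exponent).** For $r=1$, $n=2$ and $\Lambda=[0,1]$, some SP, certainty preserving PAF is not a phantom cumulative.

*Proof.* We adapt the moving phantom argument of [9]. Output the distribution with cumulative $F=\operatorname{median}(F_{p_1},F_{p_2},c)$, where $c\in[0,1]$ is the unique solution of $c+\int_0^1F=1$. This preserves certainty. At Dirac reports $x<y$, the mass at $x$ is $y/(1+y-x)$, so (2) does not hold.

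Let a misreport by $i$ produce $F'$ and $c'$. Let $\tilde F$ be the median formed with the new report and the old $c$. Then
$$\|\tilde F-F_{p_i}\|_1=\|F-F_{p_i}\|_1+\|\tilde F-F\|_1.$$
Moreover $(c'-c)+\int(F'-\tilde F)=\int(F-\tilde F)$, and $F'-\tilde F$ weakly has the sign of $c'-c$ everywhere. So $\|F'-\tilde F\|_1\le\|F-\tilde F\|_1$, and the triangle inequality gives SP. ∎

**Proposition 3 (Certainty preservation).** Let $n\ge2$ and $m\ge1$.

1. For $r=2$, Euclidean $\mathbb R^m$ has a unanimous, non-dictatorial SP PAF.
2. For $r=1$, the cube $[0,1]^m$ with the Manhattan distance has a unanimous, anonymous SP PAF.

*Proof.* (1) The quantity $W_2^2$ is the squared distance between the means plus $W_2^2$ between the centered measures. Take the centered measure from expert 1, and take as mean the coordinatewise minimum of the reported means. Both parts are SP.

(2) Write $\mu\preceq\rho$ if there are $X\sim\mu$ and $Z\sim\rho$ with $X\le Z$ coordinatewise. Put $s(\rho)=\int\sum_jz_j\,d\rho$. If $\mu\preceq\rho$, then $W(\mu,\rho)=s(\rho)-s(\mu)$. The common upper bounds of the reports form a nonempty compact set. Output a minimizer $\rho$ of $s$ on it, chosen as a function of this set only. This method is unanimous and anonymous.

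Suppose a misreport by $i$ yields $\rho'$, and let $(X,Z)$ be an optimal coupling of $p_i$ and $\rho'$. The law of the coordinatewise maximum $X\vee Z$ is an upper bound of all the true reports. Hence $s(\rho)\le s(p_i)+W(p_i,\rho')$, that is, $W(p_i,\rho)\le W(p_i,\rho')$. ∎

## 7. Conclusion.

For transport preferences with $r>1$, and under certainty preservation, Level-SP loses nothing on an interval. No other geodesic space admits a non-dictatorial substitute. The table lists what we have proved about certainty preserving SP methods.

| Geodesic space | $r>1$ | $r=1$, with unanimity |
|---|---|---|
| Interval | exactly the phantom cumulatives | these, and others on $[0,1]$ |
| Convex set of dimension $\ge2$ | dictatorships | dictatorships if strictly SP; none proportional for $n\ge3$ |
| Circle | dictatorships | open |
| Any other | dictatorships | none proportional for $n\ge3$ |

We have not classified all methods for $r=1$, and we do not know whether strictness can be removed from Theorem 3. Proposition 3 also raises the problem of describing the unanimous SP methods that do not preserve certainty.

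---

## Appendix A. Option sets and free mass.

We use the option set technique of [2]. For a nonempty coalition $S$ and reports $\mathbf q$ of the other experts, let $O_S(\mathbf q)$ be the set of outputs that $S$ can obtain. We write $\mu_S$ when all members of $S$ report $\mu$, and $O_S(\nu)$ when all the others report $\nu$. We abbreviate $\sigma(\{x\})$ to $\sigma(x)$.

The first two lemmas hold for every $r\ge1$, and for SP maps on either $\mathcal P$ or $\mathcal F$.

**Lemma 1.** The output $\psi(\mu_S,\mathbf q)$ is a point of $O_S(\mathbf q)$ nearest to $\mu$. Hence $O_S(\mathbf q)$ is closed, and $\sigma\in O_S(\mathbf q)$ if and only if $\psi(\sigma_S,\mathbf q)=\sigma$. If $\psi$ is strictly SP, the nearest point is unique.

*Proof.* Start from any reports of $S$ and switch its members to $\mu$ one at a time. The distance from $\mu$ to the output never increases. Under strict SP, it decreases whenever the output changes. ∎

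**Lemma 2 (Extension).** Let $\psi$ be SP, and let $G$ be continuous and strictly SP. Fix $\mathbf p_{-i}$. If $\psi(\tau,\mathbf p_{-i})=G(\tau,\mathbf p_{-i})$ for a dense set of reports $\tau$, then this holds for all reports.

*Proof.* Take any $p_i$ and put $\rho=\psi(\mathbf p)$. For $\tau$ in the dense set, SP gives
$$W(\tau,G(\tau,\mathbf p_{-i}))\le W(\tau,\rho),\qquad W(p_i,\rho)\le W(p_i,G(\tau,\mathbf p_{-i})).\tag{3}$$
Letting $\tau\to\rho$ in the first inequality gives $\rho=G(\rho,\mathbf p_{-i})$. Letting $\tau\to p_i$ in the second gives $W(p_i,\rho)\le W(p_i,G(\mathbf p))$. Since $G$ is strictly SP, $\rho=G(\mathbf p)$. ∎

A certainty preserving PAF maps $\mathcal F^N$ into $\mathcal F$. By Proposition 1 and Lemma 2, applied to one expert at a time, it suffices to prove our characterizations on $\mathcal F^N$.

**From now on $\psi:\mathcal F^N\to\mathcal F$ is SP and certainty preserving. Until Appendix E we assume $r>1$.**

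We need one elementary bound. Suppose $\mu$ and $\tau$ are carried by a finite set in which $v$ is at distance at least $\delta$ from all other points. Every coupling moves mass at least $|\mu(v)-\tau(v)|$ into or out of $v$, so
$$|\mu(v)-\tau(v)|\le (W(\mu,\tau)/\delta)^r.\tag{4}$$

**Lemma 3 (Free mass).** Let $\sigma\in O=O_S(\mathbf q)$, and let $Y$ be the union of the supports of the reports $\mathbf q$. Let $I$ be a segment whose interior misses $Y$. Then $O$ contains every measure in $\mathcal F$ obtained from $\sigma$ by redistributing over $I$ the mass of $I\setminus Y$.

*Proof.* Since $O$ is closed, we may shorten $I$ at its endpoints in $Y$ and assume $I\cap Y=\emptyset$. Identify $I$ with a real interval.

*Step 1: sliding.* Let $x\in I$ be an atom of $\sigma$, and put $Z=Y\cup(\operatorname{supp}\sigma\setminus\{x\})$. Let $J\subseteq I$ be a segment from $x$ to $x'$ that misses $Z$. Choose $\delta>0$ below the distance from $J$ to $Z$ and below all distances between distinct points of $Z$. Divide $J$ into $k$ parts of equal length $\eta$ by points $x=x_0,\dots,x_k=x'$.

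Put $\sigma^0=\sigma$. Given $\sigma^j\in O$ carried by $Z\cup\{x_j\}$, let $\mu$ be $\sigma^j$ with the mass at $x_j$ moved to $x_{j+1}$, and set $\sigma^{j+1}=\psi(\mu_S,\mathbf q)$. By certainty preservation, $\sigma^{j+1}$ is carried by $Z\cup\{x_{j+1}\}$. By Lemma 1,
$$W(\mu,\sigma^{j+1})\le W(\mu,\sigma^j)\le\eta.$$
By (4), each mass changes by at most $(\eta/\delta)^r$ in this step. The total change is at most $k(\eta/\delta)^r=O(k^{1-r})$.

Letting $k\to\infty$, we find that $O$ contains $\sigma$ with its atom moved from $x$ to $x'$. By closedness, an atom can also be merged into a neighboring atom of $I$.

*Step 2: splitting.* Let $\lambda+m\delta_x\in O$, where $x$ lies in a subsegment $I'$ of $I$ with $\lambda(I')=0$. For $a<b$ in $I'$, put
$$E=\{t\in[0,m]:\lambda+t\delta_a+(m-t)\delta_b\in O\}.$$
By Step 1, $E$ does not depend on $(a,b)$ and contains $0$. It is closed. We show that $E=[0,m]$.

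Let $t\in E$ and $0<\varepsilon<m-t$, and take $b$ interior to $I'$. Since $r>1$, we can fix a small $\theta>0$ such that
$$c:=\varepsilon(1-\theta)^r+\theta^r<\varepsilon.$$
For small $\eta>0$, put $b'=b-(1-\theta)\eta$, $b''=b+\theta\eta$ and
$$\mu=\lambda+t\delta_a+\varepsilon\delta_{b'}+(m-t-\varepsilon)\delta_{b''},\qquad \tau=\psi(\mu_S,\mathbf q).$$
Comparison with the option $\lambda+t\delta_a+(m-t)\delta_b$ gives $W(\mu,\tau)^r\le c\eta^r$. The measure $\tau$ is carried by $Y\cup\operatorname{supp}\mu$. By (4), $|\tau(b')-\varepsilon|\le c$, and $\tau(v)-\mu(v)=O(\eta^r)$ for $v\notin\{b',b''\}$.

Slide the atoms of $\tau$ at $b',b''$ to fixed points $b_1<b_2$ of $I'$ to the right of $a$. Let $\eta\to0$ along a subsequence on which $\tau(b')$ converges. We obtain
$$\lambda+t\delta_a+\varepsilon'\delta_{b_1}+(m-t-\varepsilon')\delta_{b_2}\in O\qquad\text{with }0<\varepsilon'<2\varepsilon.$$
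Merging $b_1$ into $a$ gives $t+\varepsilon'\in E$. So every point of $E\setminus\{m\}$ is a limit of larger points of $E$. As $E$ is closed and contains $0$, it equals $[0,m]$.

*Step 3.* Gather all the mass of $I$ at one interior point. Split it repeatedly into atoms with the required masses, in the required order. Then slide these atoms to the required positions. ∎

Taking $S=N$ and $Y=\emptyset$ shows that $\psi$ is onto, hence unanimous. This settles $n=1$, so assume $n\ge2$.

For $x\ne y$, let $\beta_S(x,y)$ be the mass of the output at $x$ when $S$ reports $\delta_x$ and the others report $\delta_y$. Then
$$\beta_S(x,y)+\beta_{N\setminus S}(y,x)=1.\tag{5}$$

**Lemma 4.** For $\emptyset\ne S\ne N$, we have $\beta_S(x,y)=\max\{\sigma(x):\sigma\in O_S(\delta_y)\}$. The number $\beta_S(x,y)$ is nondecreasing in $S$. It does not change when one of $x,y$ moves along a segment that misses the other.

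*Proof.* Let $\sigma\in O_S(\delta_y)$. By Lemma 3, every atom other than $x$ can be moved to $y$, so $\sigma(x)\delta_x+(1-\sigma(x))\delta_y$ is an option. Lemma 1 gives $\sigma(x)\le\beta_S(x,y)$, which proves the formula.

Monotonicity follows because $O_S(\delta_y)$ grows with $S$. Invariance in $x$ follows from the formula and Lemma 3. Invariance in $y$ then follows from (5). ∎

## Appendix B. Proof of Theorem 1 on an interval.

Let $\Lambda$ be an interval. By Lemma 4, $\beta_S(x,y)$ takes a single value $\beta_S$ over all pairs $x<y$. These values satisfy the conditions of Definition 1. Let $G$ be the associated phantom cumulative.

**Lemma 5 (Selection).** Suppose any two reports in $\mathbf p$ are equal or have disjoint supports, and let $\rho=\psi(\mathbf p)$. For every $u\in(0,1)$ there is an expert $i$ with $Q_\rho(u)=Q_{p_i}(u)$.

*Proof.* The point $x=Q_\rho(u)$ lies in the support of exactly one of the distinct reports, say $\mu$. Let $S$ be the coalition that reports $\mu$.

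Suppose $Q_\mu(u)<x$. Then $Q_\mu\le Q_\mu(u)<x$ on an initial part, of positive length, of the interval $\{Q_\rho=x\}$. By Lemma 3, $S$ can move the corresponding mass slightly to the left. By (1), this brings the output strictly closer to $\mu$, contradicting Lemma 1.

If $Q_\mu(u)>x$, left continuity gives a final part of positive length on which $Q_\mu>x$. Move that mass slightly to the right instead. ∎

**Lemma 6.** Let $\emptyset\ne S\ne N$ and $T=N\setminus S$. Let the reports $(q_i)_{i\in T}$ have pairwise disjoint supports in the interior of $\Lambda$. If $\sigma\in O_S(\mathbf q)$ and $F_\sigma(a)>\max_{i\in T}F_{q_i}(a)$, then $F_\sigma(a)\le\beta_S$.

*Proof.* Put $h=F_\sigma(a)$ and $u_0=\max_{i\in T}F_{q_i}(a)$. Let $Y$ be the union of the supports of the $q_i$. Suppose $h>\beta_S$.

*Step 1: pushing the mass to the left of $Y$.* Let $H(b)=\sup\{F_\tau(b):\tau\in O_S(\mathbf q)\}$. The set $Y$ cuts $\Lambda$ into intervals, where we attach each point of $Y$ to the interval on its right. By Lemma 3, $H$ is constant on each of them. We claim that if $y\in Y$, $y\le a$ and $H(y)\ge h$, then $H\ge h$ just to the left of $y$.

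Take an option $\tau$ with $h':=F_\tau(y)>u_0$. Obtain $\mu$ by moving each atom of $\tau$ that lies in $Y$ to the left by a small $\eta$. Let $\rho=\psi(\mu_S,\mathbf q)$. Then $W(\mu,\rho)\le\eta$, and Lemma 5 applies.

For $u\in(u_0,h')$ we have $Q_\mu(u)<y$ and $Q_{q_i}(u)\ge y+\delta$ for all $i\in T$, where $\delta>0$ depends only on $Y$. By Lemma 5 and (1), $Q_\rho(u)<y$ for all these $u$ outside a set of measure at most $(\eta/\delta)^r$. For small $\eta$, $\rho$ therefore has mass at least $h'-(\eta/\delta)^r$ strictly to the left of $y$. Letting $\eta\to0$ and $h'\to H(y)$ proves the claim.

Since $H(a)\ge h$, we get $H\ge h$ to the left of $\min Y$. Fix $x<z<\min Y$ in $\Lambda$. By Lemma 3, there is $\tau\in O_S(\mathbf q)$ whose leftmost atom is $z$ and has mass $m>\beta_S$.

*Step 2: moving the other reports toward $\tau$.* This is the usual monotonicity argument for a strictly convex norm (compare recursive invariance in [6]). For $0<\varepsilon<1$, let $q_i^\varepsilon$ have quantile function $(1-\varepsilon)Q_\tau+\varepsilon Q_{q_i}$.

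Start from $\psi(\tau_S,\mathbf q)=\tau$ and replace one $q_i$ by $q_i^\varepsilon$. By SP, the new output $\tau'$ satisfies
$$\begin{aligned}W(q_i,\tau)&\le W(q_i,\tau')\le W(q_i,q_i^\varepsilon)+W(q_i^\varepsilon,\tau')\\&\le W(q_i,q_i^\varepsilon)+W(q_i^\varepsilon,\tau)=W(q_i,\tau).\end{aligned}$$
Equality holds throughout, so strict convexity of $L^r$ gives $\tau'=\tau$. Repeating this for each $i\in T$ shows that $\tau\in O_S(\mathbf q^\varepsilon)$.

The supports of the $q_i^\varepsilon$ lie strictly to the right of $z$. They are pairwise disjoint for all but finitely many $\varepsilon$.

*Step 3: comparing the incentives of the two sides.* For $t\in[0,1]$, let $\tau[t]$ have quantile function equal to $x$ up to level $t$ and to $Q_\tau$ above it. Then $W(\delta_x,\tau[t])$ is strictly decreasing in $t$, and $W(\tau,\tau[t])$ is strictly increasing.

Let $\rho^\varepsilon=\psi((\delta_x)_S,\mathbf q^\varepsilon)$. By Lemma 5, each of its quantiles equals $x$ or is within $O(\varepsilon)$ of the corresponding quantile of $\tau$. Along a sequence $\varepsilon\to0$, we thus have $\rho^\varepsilon\to\tau[t]$ for some $t$.

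By Step 2 and Lemma 3, $\tau[m]\in O_S(\mathbf q^\varepsilon)$. So $W(\delta_x,\rho^\varepsilon)\le W(\delta_x,\tau[m])$, and in the limit $t\ge m$.

On the other side, $\beta_S\delta_x+(1-\beta_S)\delta_z\in O_T(\delta_x)$. Lemma 3 gives $\tau[\beta_S]\in O_T(\delta_x)$, and so
$$W\big(\tau,\psi((\delta_x)_S,\tau_T)\big)\le W(\tau,\tau[\beta_S]).$$
Switch the members of $T$ from $\tau$ to $q_i^\varepsilon$ one at a time. By SP and the triangle inequality, each switch increases the distance from $\tau$ to the output by at most $2W(\tau,q_i^\varepsilon)=O(\varepsilon)$. In the limit, $t\le\beta_S$. This contradicts $t\ge m>\beta_S$. ∎

*End of the proof on an interval.* Let the reports $p_i$ have pairwise disjoint supports in the interior of $\Lambda$. Fix $a$ and put $h=F_{\psi(\mathbf p)}(a)$. We claim that
$$\beta_{\{i:\,F_{p_i}(a)\ge h\}}\ \ge\ h\ \ge\ \beta_{\{i:\,F_{p_i}(a)>h\}}.\tag{6}$$

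Let $S=\{i:F_{p_i}(a)\ge h\}$. The first inequality is trivial if $h=0$ or $S=N$. Otherwise $S$ is nonempty by Lemma 5, and Lemma 6 applies.

For the second, reverse the order of $\Lambda$. By (5), the phantoms become $1-\beta_{N\setminus S}$. Apply the first inequality to the event "$X>a$", which has aggregate probability $1-h$. This is allowed because all supports are finite, and it gives the second inequality.

By (6) and the monotonicity of $\beta$, the right side of (2) equals $h$. So $\psi=G$ on these profiles. Applying Lemma 2 to experts $1,\dots,n$ in turn removes the restrictions on their reports. ∎

## Appendix C. Proof of Theorem 1 on the other spaces.

A *fork* consists of a segment $I$, an interior point $o$ of $I$, and a segment $J$ from $o$ to a point $z$, with $I\cap J=\{o\}$. Its three *branches* are $J$ and the two parts of $I$.

**Lemma 7.** A geodesic space without a fork is an interval or a circle.

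*Proof.* In such a space, a segment that starts outside a segment $I$ and ends in $I$ first meets $I$ at an endpoint. So if $o$ is interior to $I$, every point closer to $o$ than both endpoints of $I$ belongs to $I$.

Now suppose $x$ is interior to no segment. Take a segment $I=[x,y]$ of length $L$, and $y'\in I$ with $d(x,y')=L/4$. If $v\notin I$ and $d(v,x)<L/4$, a segment from $v$ to $y'$ is too short to contain $y$. It must then have $x$ in its interior, a contradiction.

Thus every point has a segment as a neighborhood. By the classification of connected one-dimensional manifolds with boundary, $\Lambda$ is homeomorphic to an interval or a circle. In the first case, a segment contains every point between its endpoints, so distances add along the order and $\Lambda$ is an interval. In the second case, $\Lambda$ has finite length by compactness, and $d$ is the length of the shorter arc. ∎

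Assume from now on that $\Lambda$ is a circle or contains a fork. The next lemma rests on the fact that two points can then exchange places without meeting. This is the phenomenon behind Eilenberg's characterization of orderable spaces [8].

**Lemma 8.** The number $\beta_S(x,y)$ is a constant $\beta_S$, and $\beta_S+\beta_{N\setminus S}=1$.

*Proof.* We connect all ordered pairs of distinct points by the moves of Lemma 4.

First we move any pair to any unordered pair $\{x',y'\}$. Send to $x'$ a point of the pair nearest to $x'$. The segment used misses the other point $v$. If $v\neq y'$, take a segment from $v$ to $y'$. If it misses $x'$, move $v$ along it. Otherwise move $x'$ to $y'$ and then $v$ to $x'$.

It remains to reverse one pair. On a circle, move both points around it. On a fork, start with the endpoints of $I$ and park one of them at $z$ while the other crosses $I$. Equation (5) gives the last statement. ∎

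By certainty preservation, $\psi$ restricts to each segment. By Appendix B, **on every segment $\psi$ is given by (2) with these constants $\beta_S$.**

**Lemma 9.** Every $\beta_S$ is $0$ or $1$.

*Proof.* Otherwise choose $S$ with $0<\beta_S\le1/2$, and put $T=N\setminus S$. For a segment $I=[x,x']$, let $\mu=\frac12(\delta_x+\delta_{x'})$. Since $\beta_S\le1/2\le\beta_T$, formula (2) gives
$$\psi(\sigma_S,\mu_T)=\mu\quad\text{for every }\sigma\text{ carried by }I.\tag{7}$$

On a circle, take $y$ interior to $I$. By (7), $\mu\in O_T(\delta_y)$. By Lemma 3, $T$ can move the atom at $x'$ to $x$ along the complementary arc. So $\delta_x\in O_T(\delta_y)$ and $\beta_T=1$, a contradiction.

On a fork, let $I=[x,x']$ be its main segment and put $\rho=\psi((\delta_z)_S,\mu_T)$. If $\rho(z)=0$, then $T$ can gather all the mass at $x$ along $I$, and again $\beta_T=1$. If $\rho(z)>0$, then $S$ can move this mass to $o$ along $J$. We obtain $\sigma\in O_S(\mu)$ carried by $I$ with $\sigma(o)>0$. Then $\psi(\sigma_S,\mu_T)=\sigma\neq\mu$, contrary to (7). ∎

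**Lemma 10.** Some expert $i$ has $\beta_{\{i\}}=1$.

*Proof.* Otherwise split a minimal coalition with $\beta=1$ into nonempty sets $A$ and $B$, and let $C$ be its complement. Then $\beta_A=\beta_B=\beta_C=0$, and $C\ne\emptyset$ by Lemma 8.

Let the three coalitions report Dirac masses at distinct points $x_A,x_B,x_C$. On a circle, space these equally. On a fork, put one on each branch, at distance $\varepsilon$ from $o$. After renaming, the output has mass at least $1/3$ at $x_A$.

On a circle, $A$ can move this mass toward $x_B$, to a point $x$ such that $x,x_B,x_C$ lie in this order on a segment. The resulting measure $\sigma$ is the output when $A$ reports it. But (2) gives $\sigma(x)\le\beta_A=0$, a contradiction.

On a fork, $A$ can move this mass to the far endpoint $e$ of its branch. Again the resulting $\sigma$ is the output when $A$ reports it. If $B$ then reports $\delta_{x_C}$, the output is $\delta_{x_C}$, by Lemma 4 and $\beta_A=0$. Lemma 1 gives
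$$\tfrac13\,d(e,x_B)^r\le W(\delta_{x_B},\sigma)^r\le d(x_B,x_C)^r\le(2\varepsilon)^r.$$
This is false for small $\varepsilon$. ∎

*End of the proof of Theorem 1.* Let $\beta_{\{i\}}=1$ and $T=N\setminus\{i\}$. We show that $O_T(\mu)=\{\mu\}$, by induction on the number of atoms of $\mu$. For one atom, this is Lemma 4 with $\beta_T=0$.

Let $\mu$ have at least two atoms, and suppose $\sigma\in O_T(\mu)$ with $\sigma\ne\mu$. Join a closest pair of atoms $y,y'$ of $\mu$ by a segment $I$. Its interior contains no atom of $\mu$. By Lemma 3, $T$ can move the mass that $\sigma$ has in this interior entirely to $y$, or entirely to $y'$. If that mass is positive, the two results differ. In all cases, there is $\nu\in O_T(\mu)$ with $\nu\ne\mu$ and no atom in the interior of $I$.

Let $\mu'$ be $\mu$ with the atoms $y,y'$ merged at the midpoint of $I$. By induction, $\psi(\mu',\nu_T)=\mu'$, so $\mu'\in O_{\{i\}}(\nu)$. Lemma 3 then gives $\mu\in O_{\{i\}}(\nu)$. By Lemma 1, $\psi(\mu,\nu_T)$ equals both $\mu$ and $\nu$, a contradiction.

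So $i$ is a dictator. The converse direction of Theorem 1 is Proposition 1. ∎

## Appendix D. Proof of Theorem 2.

Suppose the theorem fails. Then there are finite $1/k$-dense sets $M_k$ and SP, certainty preserving PAFs $\varphi_k$ on them, none uniformly within $\varepsilon$ of a method of Theorem 1.

The space $\mathcal P$ is compact, so every sequence has a limit along a fixed nonprincipal ultrafilter. Call a sequence $(p^k)$, with $p^k$ carried by $M_k$, a *generalized report*, and call its limit its *peak*. For a profile of generalized reports, put $\varphi^*=\lim_k\varphi_k(\mathbf p^k)$. The SP inequalities pass to the limit, with distances measured from the peaks.

Let $\pi_k:\Lambda\to M_k$ be a nearest point map. Identify $\mu\in\mathcal F$ with the sequence of its images under $\pi_k$, which has peak $\mu$. For finite $A$, a limit of measures carried by $\pi_k(A)$ is carried by $A$. So $\varphi^*$ restricts to an SP, certainty preserving map $\mathcal F^N\to\mathcal F$. By Appendices A–C, this restriction is a method $G$ of Theorem 1.

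Now replace ordinary reports by generalized ones, one expert at a time. At each stage the inequalities (3) hold for all $\tau\in\mathcal F$, with $\mathbf p$ the profile of peaks and $\rho$ the value of $\varphi^*$. The proof of Lemma 2 therefore gives
$$\lim_k\varphi_k(\mathbf p^k)=G\big(\lim_k\mathbf p^k\big)$$
for every profile of generalized reports. Choosing $\mathbf p^k$ with $W(\varphi_k(\mathbf p^k),G(\mathbf p^k))>\varepsilon$ contradicts the continuity of $G$. ∎

## Appendix E. Proofs for the earth mover's distance.

Here $r=1$, and $\psi$ is unanimous, SP and certainty preserving. We keep the definition of $\beta_S(x,y)$ and equation (5), but we do not use Lemmas 3 and 4.

### E.1 Two lemmas.

**Lemma 11 (Free mass survives).** Let $Y\ne\emptyset$ be the union of the supports of $\mathbf q$. Call a finite set $Z\subseteq\Lambda\setminus Y$ *reachable* if some $\sigma\in O_S(\mathbf q)$ is carried by $Y\cup Z$ and has $\sigma(Z)>0$. A reachable set stays reachable when one of its points moves along a segment that misses $Y$.

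*Proof.* It suffices to move $v\in Z$ to a point $v'$ with $d(v,v')<d(v',Y)$. If $\sigma(v)=0$, there is nothing to prove. Otherwise let $\mu$ be $\sigma$ with this atom moved to $v'$. The output $\psi(\mu_S,\mathbf q)$ is carried by $Y$ and the new set, and it is within $\sigma(v)d(v,v')$ of $\mu$. Every measure on $Y$ is at distance at least $\sigma(v)d(v',Y)$ from $\mu$. So the output is not carried by $Y$. ∎

**Lemma 12.** Let $S,T$ be complementary nonempty coalitions, let $I=[x,x']$ be a segment, and put $\mu^s=s\delta_x+(1-s)\delta_{x'}$. Suppose
$$\beta_S(x,x')\le s\le1-\beta_S(x',x).$$
Then every element of $O_S(\mu^s)$ carried by $I$ has the same mean along $I$ as $\mu^s$.

*Proof.* The set $\{t:\mu^t\in O_T(\delta_x)\}$ is closed and contains $\beta_S(x,x')$ and $1$. Suppose it has a gap $(t_0,t_1)$ between these values. If $S$ reports $\delta_x$ and $T$ reports $\mu^t$ with $t$ slightly above $t_0$, the output is $\mu^{t_0}$. But $S$ prefers $\mu^t$, and by unanimity can obtain it. This contradicts Lemma 1.

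Hence $\mu^s\in O_T(\delta_x)$, and by symmetry $\mu^s\in O_T(\delta_{x'})$. So $\mu^s$ is a point of $O_S(\mu^s)$ nearest to $\delta_x$, and also one nearest to $\delta_{x'}$. For a measure on $I$, these two distances sum to the length of $I$ and determine its mean. The claim follows. ∎

### E.2 Proof of Theorem 3.

Let $S,T$ be complementary nonempty coalitions. Say that $T$ *imposes* $\mu$ if $O_S(\mu)=\{\mu\}$. Equivalently, $\mu$ belongs to every option set of $T$, so this is a closed condition on $\mu$.

We use two facts.

- The complement in $\Lambda$ of a finite set is connected by polygonal paths. So by Lemma 11, if some set is reachable, then every single point outside $Y$ is reachable.
- Consider the simplex of measures on a finite set containing the others' supports. On this simplex, the output is a continuous function of a coalition's common report. Indeed, by Lemma 1 it is the unique nearest point in a compact set.

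*Step 1. If $Y=\operatorname{supp}\mu$ has at least two points, and $\mu$ is the only element of $O_S(\mu)$ carried by $Y$, then $T$ imposes $\mu$.*

Suppose not. Choose distinct $y,y'\in Y$ and a point $z\notin Y$ on the straight segment between them. By the first fact, $S$ has an option other than $\mu$ on $Y\cup\{z\}$. By the second, the options on this set form a connected set. So they include measures $\sigma\ne\mu$ arbitrarily close to $\mu$.

Put $\xi=\varepsilon\sum_{v\in Y}(\delta_v-\delta_y)$, with $\varepsilon>0$ so small that $\mu\pm\xi$ are probabilities. By Kantorovich–Rubinstein duality [18], $W$ is induced on $Y\cup\{z\}$ by the norm
$$\|\zeta\|=\max\Big\{\int f\,d\zeta:\ f\text{ is 1-Lipschitz on }Y\cup\{z\},\ f(y)=0\Big\}.$$
This is a maximum over a polytope. At $\zeta=\xi$ its only maximizer is $f=d(y,\cdot)$: the values on $Y$ are forced, and those at $y,y'$ force the value at $z$. The norm is therefore linear near $\xi$. For $\sigma$ close to $\mu$,
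$$W(\mu+\xi,\sigma)+W(\mu-\xi,\sigma)=2\|\xi\|.$$
By hypothesis, either report $\mu\pm\xi$ by $S$ produces $\mu$, at distance $\|\xi\|$. By strictness, both terms on the left exceed $\|\xi\|$. This is a contradiction.

*Step 2. One of $S,T$ imposes every measure in $\mathcal F$.*

Let $x\ne x'$. By (5), the range of $s$ in Lemma 12 is nonempty for $S$ or for $T$. Suppose it is nonempty for $S$, and take $s$ in it. Then $\mu^s$ is the only element of $O_S(\mu^s)$ carried by $\{x,x'\}$. So $T$ imposes $\mu^s$, by Step 1 if $0<s<1$ and by the first fact otherwise.

Letting $x'\to x$, we see that each Dirac mass is imposed by $S$ or by $T$. The two coalitions cannot impose different measures. So one of them, say $T$, imposes all Dirac masses.

Suppose $T$ imposes all measures with at most $k$ atoms. Let $|Y|=k+1$, and let $\nu$ be carried by $Y$. The map $\mu\mapsto\psi(\nu_S,\mu_T)$ sends the simplex on $Y$ continuously to itself and fixes its boundary. By the no-retraction theorem it is onto, so by Lemma 1 it is the identity. As $\nu$ was arbitrary, Step 1 shows that $T$ imposes every measure with support $Y$. This completes the induction.

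*Step 3.* Call a coalition *decisive* if it imposes every measure in $\mathcal F$. By unanimity, $N$ is decisive. Suppose no single expert is. Split a minimal decisive coalition into nonempty sets $A,B$, and let $C$ be its complement. By Step 2, $C\neq\emptyset$ and the union of any two of $A,B,C$ is decisive.

Let these coalitions report Dirac masses at distinct interior points $x_A,x_B,x_C$. After renaming, the output has positive mass at $x_A$. Choose $x\in\Lambda$ such that $x_B$ is interior to the straight segment $[x,x_C]$. By the first fact, $A$ has an option $\sigma$ on $\{x,x_B,x_C\}$ with $\sigma(x)>0$. Let $A$ report $\sigma$, so that the output is $\sigma$.

Let $\sigma'$ be $\sigma$ with the mass at $x$ moved to $x_B$. For $p\in\{\delta_{x_B},\delta_{x_C}\}$ we have
$$W(p,\sigma')+W(\sigma',\sigma)=W(p,\sigma).$$
If an expert switches from $p$ to $\sigma'$, the new output is within $W(\sigma',\sigma)$ of $\sigma'$, hence within $W(p,\sigma)$ of $p$. By strictness it is still $\sigma$. So all of $B\cup C$ can report $\sigma'$ and obtain $\sigma\ne\sigma'$, although this coalition is decisive. This contradiction and Lemma 2 prove the theorem. ∎

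### E.3 Proof of Theorem 4.

Put $S=\{i\}$, $T=N\setminus S$, $w=w_i$ and $K=[w,1-w]$. By Lemma 7, $\Lambda$ contains a fork $(I,J)$. Shorten $I=[x,x']$ around $o$ until its length $L$ satisfies $L<w\,d(x,z)$. By $\mathbf w$-proportionality, Lemma 12 applies to every $s\in K$.

Fix $s\in K$. The output $\psi(\delta_z,\mu^s_T)$ has positive mass at $z$. Otherwise $O_T(\delta_z)$ would contain a measure within $L$ of $\delta_x$, whereas its nearest point to $\delta_x$ is at distance $w\,d(x,z)$. By Lemma 11, applied along $J$ and then along $I$, every interior point $y$ of $I$ is reachable for $S$ against $\mu^s$.

Fix such a point $y$, and put $\ell=d(x,y)$ and $\ell'=d(y,x')$. A measure on $\{x,y,x'\}$ with the same mean as $\mu^s$ has masses
$$s-\kappa/\ell\ \text{ at }x,\qquad 1-s-\kappa/\ell'\ \text{ at }x',$$
for some $\kappa\in[0,\ell]$. Its distance to $\delta_y$ is $s\ell+(1-s)\ell'-2\kappa$. By Lemma 12, $\psi(\delta_y,\mu^s_T)$ has this form. Since $y$ is reachable, its parameter $\kappa(s)$ is positive.

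For $t$ near $s$, the distance from $\mu^t$ to this output is
$$\ell\,|t-s+\kappa(s)/\ell|+\ell'\,|s-t+\kappa(s)/\ell'|=2\kappa(s)+(t-s)(\ell-\ell').$$
Let $D(t)$ be the distance from $\mu^t$ to $O_T(\delta_y)$. It is continuous, and $D(s)=2\kappa(s)\in[0,2\ell]$ on $K$. The last display shows that $t\mapsto D(t)-t(\ell-\ell')$ has a local maximum at every point of $K$. Its set of minimizers in $K$ is therefore nonempty, open and closed, so the function is constant on $K$. Hence
$$(1-2w)(\ell'-\ell)=D(w)-D(1-w)\le2\ell.$$
Letting $y\to x$ gives $(1-2w)L\le0$, a contradiction. ∎
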